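\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Signed modulus and zeros of complex caloric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pol\'a\v cik and \v Sver\'ak that a
bounded complex solution $v$ of $v_t=v_{xx}$ which does not vanish near the
initial line has only isolated zeros. The proof attaches a sign to $|v|$ so
that the resulting function solves a real parabolic equation off a discrete
set, and then applies the maximum principle. No analysis of nodal curves is
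needed.
\end{abstract}

\section{Introduction}

In \cite{PS} Pol\'a\v cik and \v Sver\'ak study complex-valued solutions of
the viscous Burgers equation
\begin{equation}\label{B}
u_t+uu_x=u_{xx}
\end{equation}
in the half-plane $H=\R\times(0,\infty)$. The Cole-Hopf substitution
$u=-2v_x/v$ produces such solutions from solutions of the heat equation
$v_t=v_{xx}$, and $u$ is singular where $v$ vanishes. A real $v$ which starts
out positive stays positive, but a complex $v$ can acquire zeros. The main
theorem of \cite{PS}, their Theorem~3.3, says that the zeros acquired in this
way are isolated in $H$. The resulting singularities of $u$ were later
examined in more detail by Li \cite{Li}.

The argument in \cite{PS}, which is the only proof we know of, first
describes the nodal set of a real caloric function. Using the roots of the
Hermite polynomials, the implicit function theorem and Weierstrass
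preparation, it shows that every nodal branch continues analytically through
the singular points. A non-isolated zero of $v$ then lies on a complete curve
of zeros. Each possible global shape of that curve is excluded by the maximum
principle in a domain which the curve bounds.

In this note we show that the theorem follows instead from the reasoning used
for real $v$, namely that positivity is preserved. Any analytic function on
$H$ can be written, off a discrete set, as $v=\rho\omega$, with $\rho$ real,
$|\omega|=1$, and both factors analytic, provided that $\rho$ is allowed to
change sign (Lemma~\ref{signed}). This has nothing to do with the heat
equation. When $v$ is caloric, one has
$$\rho_t=\rho_{xx}-|\omega_x|^2\rho .$$
Since $\rho$ has one sign near $t=0$, it keeps that sign, strictly so off the
discrete set, and this is the assertion (Theorem~\ref{zeros}). Caloric
polynomials, the construction and continuation of branches, and the
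discussion of global shapes all drop out. Beyond the analyticity of $v$, we
use only the Weierstrass division theorem, the simple connectivity of $H$,
and the strong maximum principle in a rectangle. Section~\ref{comments}
returns to equation~\eqref{B} and notes that the proof also allows a complex
potential.

The plan of combining analyticity with the maximum principle comes from
\cite{PS}, and the equation for $\rho$ is the usual amplitude equation of
Ginzburg-Landau theory. For the classical background of
Section~\ref{modulus}, see Remark~\ref{credit}. In the elliptic setting,
isolated zeros of planar Ginzburg-Landau minimizers were established in
\cite{EMT}. Preparation theorems are applied to the common zeros of the
components of a solution in \cite{Baer}, and division of analytic functions
is combined with the maximum principle in \cite{LM}.

\section{Signed modulus of an analytic function}\label{modulus}

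Throughout, ``analytic'' means real-analytic in $(x,t)$, with complex values
allowed. Let $A$ be the ring of germs at $(0,0)$ of real-valued analytic
functions. It has no zero divisors. For $h\in A$, let $\ord h\le\infty$ be
the order to which $h(\cdot,0)$ vanishes at $x=0$. We use the Weierstrass
division theorem in the following form.

\smallskip\noindent
{\sl If $\ord h=d<\infty$, then each $f\in A$ can be written as $f=qh+r$ with
$q,r\in A$, where $r$ is a polynomial in $x$ of degree less than $d$ with
coefficients depending on $t$.}

\smallskip\noindent
(See \cite[Section~6.1]{Hormander} for holomorphic germs, and take real
parts. For $d=0$ the remainder is zero.)

\begin{lemma}\label{factor}
Let $v\not\equiv0$ be analytic in a disc centered at $p$. Then $v=hw$ in a
smaller such disc, where $h$ and $w$ are analytic, $h$ is real-valued, and
$w$ has no zeros other than possibly $p$.
\end{lemma}

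\begin{proof}
Take $p=(0,0)$. A power of $t$ can be absorbed into $h$, so we may assume
that $v(\cdot,0)\not\equiv0$. Write $v=v_1+iv_2$ with $v_1,v_2\in A$, and let
$$I=\{h\in A:\ t^kh=av_1+bv_2\ \text{ for some $k\ge0$ and $a,b\in A$}\}.$$
This is an ideal which contains $v_1$ and $v_2$, and $th\in I$ implies
$h\in I$. Choose $h\in I$ with $d=\ord h$ as small as possible. Then
$d<\infty$, and we can divide: $v_j=w_jh+r_j$ for $j=1,2$.

The remainder $r_j$ lies in $I$. If it were nonzero, dividing it by the
highest possible power of $t$ would give an $r\in I$ for which $r(\cdot,0)$
is a nonzero polynomial of degree less than $d$. This contradicts the choice
of $h$. Hence $v=hw$ with $w=w_1+iw_2$.

Canceling $h$ in $t^kh=av_1+bv_2$ gives $t^k=aw_1+bw_2$. Thus, near $p$, all
zeros of $w$ lie on the line $t=0$. There they are zeros of $v(\cdot,0)$,
which are isolated.
\end{proof}

Let $v$ be analytic in an open set $D\subset\R^2$. By a \emph{signed modulus}
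of $v$ in $D$ we mean a continuous function $\rho:D\to\R$ with $|\rho|=|v|$
such that each point of $D$ has a punctured neighborhood in which
\begin{equation}\label{polar}
v=\rho\omega,\qquad |\omega|=1,\qquad \text{$\rho$ and $\omega$ are analytic.}
\end{equation}
For example, $(x-t)\sqrt{x^2+t^2}$ is a signed modulus of $(x-t)(x+it)$ in
$\R^2$.

\begin{lemma}\label{signed}
Every analytic function $v\not\equiv0$ in $H$ has a signed modulus in $H$.
\end{lemma}

\begin{proof}
In a small disc around any given point, Lemma~\ref{factor} provides one: take
$\rho=h|w|$ and $\omega=w/|w|$.

Suppose $\rho$ and $\sigma$ are two signed moduli in a disc $B$. Both are
analytic outside a set $E$ with no accumulation point in $B$. The open set
$B\setminus E$ is connected and $(\rho-\sigma)(\rho+\sigma)=0$, so one of the
two factors vanishes identically on it. By continuity, $\sigma=\rho$ in $B$
or $\sigma=-\rho$ in $B$.

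Thus every sufficiently small disc carries exactly two signed moduli,
$\pm\rho$. Their germs differ at every point, since $v$ vanishes on no
nonempty open set. The germs of signed moduli therefore form a two-sheeted
covering of $H$. As $H$ is simply connected, the covering is trivial, and
either sheet defines a signed modulus in $H$.
\end{proof}

\begin{remark}\label{credit}
Lemma~\ref{factor} is classical. It says that two germs in two variables,
once divided by their greatest common divisor, have at most an isolated
common zero, and the proof above is the usual argument for Euclidean rings.
The choice of signs in Lemma~\ref{signed} is an elementary relative of the
fact that real analytic sets are cycles modulo two \cite{BH,Sullivan}, which
we do not use. What we add is the application of these simple facts to the
heat equation.
\end{remark}

\section{Zeros of caloric functions}\label{caloric}

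We recall two standard facts. First, a bounded solution $v$ of the heat
equation in $H$ is analytic. Indeed, with $\Gamma$ the heat kernel,
$$v(x,t)=\int_\R\Gamma(x-y,t-s)\,v(y,s)\,dy\qquad(t>s>0),$$
and the integral is holomorphic for $x\in\mathbb C$, $\Re t>s$. The second
fact is the strong maximum principle \cite{Nirenberg}.

\smallskip\noindent
{\sl If $z\ge0$ is smooth and $z_t\ge z_{xx}$ in an open rectangle with sides
parallel to the axes, and $z(x_1,t_1)=0$ at one of its points, then $z=0$ in
the part of the rectangle where $t\le t_1$.}

\begin{theorem}[Pol\'a\v cik and \v Sver\'ak]\label{zeros}
Suppose that $v:H\to\mathbb C$ is bounded and satisfies $v_t=v_{xx}$, and
that some neighborhood of $\R\times\{0\}$ contains no zero of $v$. Then the
zeros of $v$ have no accumulation point in $H$.
\end{theorem}

\begin{proof}
Let $\rho$ be a signed modulus of $v$ in $H$. Wherever \eqref{polar} holds,
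$$\rho_t\omega+\rho\omega_t=\rho_{xx}\omega+2\rho_x\omega_x+\rho\omega_{xx}.$$
Differentiating $|\omega|^2=1$ gives
$\Re(\bar\omega\omega_t)=\Re(\bar\omega\omega_x)=0$ and
$\Re(\bar\omega\omega_{xx})=-|\omega_x|^2$. Multiplying the equation by
$\bar\omega$ and taking real parts, we obtain
\begin{equation}\label{amp}
\rho_t=\rho_{xx}-|\omega_x|^2\rho .
\end{equation}
This holds in a punctured neighborhood of each point of $H$. It holds in a
full neighborhood of each point where $\rho\ne0$, because there $\rho=\pm|v|$
and $\omega=v/\rho$ are analytic.

Each point $(x,0)$ is the center of a half-disc in $H$ on which $\rho$ does
not vanish. The sign of $\rho$ on this half-disc is locally constant in $x$,
hence constant. Replacing $\rho$ by $-\rho$ if necessary, we may assume that
$\rho>0$ on all these half-discs.

We claim that $\rho\ge0$ in $H$. If not, then for small $\varepsilon>0$ the
function
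$$\varphi=\rho+\varepsilon(x^2+3t)$$
takes a negative value. It is positive on the half-discs and, $\rho$ being
bounded, outside a bounded set. So it attains a negative minimum at a point
of $H$. At that point $\rho<0$, $\varphi_t=0$ and $\varphi_{xx}\ge0$, and
\eqref{amp} yields the contradiction
$$0\ge\varphi_t-\varphi_{xx}=-|\omega_x|^2\rho+\varepsilon>0 .$$

Now fix $p\in H$ and an open punctured neighborhood $U$ of $p$ in which
\eqref{polar} holds. Suppose $\rho$ vanishes at a point of $U$. On a small
rectangle around that point, $|\omega_x|^2$ is bounded by a constant $M$, and
$z=e^{Mt}\rho\ge0$ satisfies $z_t\ge z_{xx}$ by \eqref{amp}. By the strong
maximum principle, $\rho$ vanishes on a nonempty open set. Then $v\equiv0$ by
analyticity, contrary to the hypothesis. Hence $|v|=\rho>0$ in $U$, and $p$
is not an accumulation point of zeros.
\end{proof}

\section{Further comments on zeros and singularities}\label{comments}

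Given a complex $u_0\in L^1(\R)$, let $v$ be the bounded caloric function
with initial value
$$v_0(x)=\exp\Big(-\frac12\int_{-\infty}^xu_0(\xi)\,d\xi\Big).$$
Then $v$ is continuous up to $t=0$ and $v_0$ never vanishes, so
Theorem~\ref{zeros} applies. As in \cite{PS}, we conclude that the solution
$u=-2v_x/v$ of \eqref{B} is analytic in $H$ apart from isolated
singularities.

\begin{remarks}
(i) Such singularities arise from smooth, compactly supported data
\cite[Proposition~2.2]{PS}. A symmetry like the one in
\cite[Proposition~5.1]{PS} shows this quickly. Fix $a\in(\pi/2,\pi)$ and a
smooth, odd, nondecreasing function $\theta$ with $\theta(x)=a$ for $x\ge1$.
Put $u_0=-2i\theta'$, so that $v_0=e^{i(\theta+a)}$ and $\int_\R|u_0|=4a$,
which can be arbitrarily close to $2\pi$. The function
$$e^{-ia}v(0,t)=\int_\R\Gamma(y,t)\cos\theta(y)\,dy$$
is real and continuous. It tends to $1$ as $t\to0$ and to $\cos a<0$ as
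$t\to\infty$. Hence $v(0,t_1)=0$ for some $t_1>0$, and $u(\cdot,t_1)$ has a
pole at $x=0$.

(ii) Theorem~\ref{zeros} remains true for bounded \emph{analytic} solutions
of $v_t=v_{xx}+c(x,t)v$, where $c$ is bounded, continuous and complex-valued.
After multiplying $v$ by $e^{-\lambda t}$ with a large $\lambda>0$, we may
assume $\Re c\le0$. In \eqref{amp} the coefficient $|\omega_x|^2$ is then
replaced by $|\omega_x|^2-\Re c$. This is still nonnegative and continuous,
and nothing else about it was used. Here the real and imaginary parts of $v$
are coupled, so the nodal theory of real scalar equations does not apply to
them separately.
\end{remarks}

\end{document}
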